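\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\title{Truncated degree DP-colouring of $K_{2,4}$-minor free graphs:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $k$ be a positive integer. A graph $G$ is $k$-truncated degree DP-colourable if it can be DP-coloured whenever each vertex $v$ has $\min\{k,d_G(v)\}$ colours available. In answer to a question of Hutchinson, it was proved by Lo, Wang, Zhou and Zhu that this holds with $k=5$ for all 2-connected $K_{2,4}$-minor free graphs except cycles and complete graphs. Their proof works through the classification of $K_{2,4}$-minor free graphs, one family at a time. We give a short proof that needs no classification and relies only on Menger's theorem.
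\end{abstract}

\section{Introduction}

Let $G$ be a graph and let $f:V(G)\to\mathbb N$. We call $G$ \emph{$f$-choosable} if it can be properly coloured from any lists that offer $f(v)$ colours to each vertex $v$ \cite{ERT,Vizing}. When $f$ is the degree function $d_G$, a connected graph fails to be $f$-choosable exactly when it is a \emph{Gallai-tree}, a graph whose blocks are complete graphs and odd cycles \cite{Borodin,ERT}. Prompted by a question of Richter on planar graphs, Hutchinson \cite{Hutchinson} studied what happens when the long lists are cut down to a fixed size.

\begin{definition}
For a positive integer $k$, we call $G$ \emph{$k$-truncated degree-choosable} if it is $f$-choosable for $f(v)=\min\{k,d_G(v)\}$.
\end{definition}

\begin{theorem}[\cite{Hutchinson}]
With the exception of $K_3$, all 2-connected maximal outerplanar graphs are $5$-truncated degree-choosable.
\end{theorem}

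Hutchinson asked whether maximality can be dropped once odd cycles are excluded. The answer came through DP-colouring, a notion due to Dvo\v{r}\'ak and Postle \cite{DP}.

\begin{definition}
A \emph{cover} $(L,M)$ of a multigraph gives the vertices pairwise disjoint finite lists $L(v)$ of colours, and gives each edge $e=xy$ a set $M_e$ of pairs $ab$ with $a\in L(x)$ and $b\in L(y)$. The two colours of such a pair \emph{conflict} (through $e$). A \emph{colouring} picks one colour from each list so that no two picked colours conflict. The cover is \emph{simple} if every $M_e$ is a matching.
\end{definition}

\begin{definition}
A simple graph $G$ is \emph{$k$-truncated degree DP-colourable} if every simple cover with $|L(v)|\ge\min\{k,d_G(v)\}$ for all $v$ has a colouring.
\end{definition}

This property implies $k$-truncated degree-choosability. It fails for every $k$ if $G$ is a \emph{GDP-tree}, a connected graph whose blocks are complete graphs and cycles \cite{BKP}. Let $\tau(s,t)$ be the least $k$ for which all $s$-connected $K_{s,t}$-minor free graphs, except Gallai-trees, are $k$-truncated degree-choosable. Define $\tau_{DP}(s,t)$ likewise for DP-colouring, with GDP-trees as the exceptions. Zhou, Zhu and Zhu \cite{ZZZ} showed that $\tau_{DP}(s,t)$ is finite. Lo, Wang, Zhou and Zhu answered Hutchinson's question with the following theorem.

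\begin{theorem}[\cite{LWZZ}]\label{thm-main}
If a 2-connected $K_{2,4}$-minor free graph is neither a cycle nor a complete graph, then it is $5$-truncated degree DP-colourable. Consequently $\tau(2,4)=\tau_{DP}(2,4)=5$.
\end{theorem}

The upper bounds on $\tau(2,4)$ and $\tau_{DP}(2,4)$ follow from the first assertion, since even cycles are 2-choosable. The lower bounds are due to Kostochka (see \cite{Hutchinson}); here is an example. Take a triangle $x_1x_2x_3$, with indices modulo 3. For each $i$ add a vertex $w_i$ adjacent to $x_i,x_{i+1}$, a vertex $p_i$ adjacent to $x_i,w_i$, and a vertex $q_i$ adjacent to $w_i,x_{i+1}$. Give $p_i$ the list $\{1,2\}$, give $q_i$ the list $\{3,4\}$, and give all other vertices $\{1,2,3,4\}$. If $x_i$ gets 1 or 2, then $w_i$ gets 3 or 4, and so $x_{i+1}$ gets 1 or 2. Thus the triangle would be coloured from $\{1,2\}$ or from $\{3,4\}$, which is impossible. This 2-connected outerplanar graph is therefore not 4-truncated degree-choosable.

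The outerplanar case of Theorem~\ref{thm-main} was also obtained by Dai, Hu, Li and Maezawa \cite{DHLM}. Deng and Zhu \cite{DZ} proved an Alon--Tarsi analogue for outerplanar graphs, and Zhou \cite{Zhou} studied $\{K_4,K_{2,t}\}$-minor free graphs. The only proof of the full theorem that we know is the one in \cite{LWZZ}. It rests on the classification by Ellingham, Marshall, Ozeki and Tsuchiya \cite{EMOT} of the 3-connected $K_{2,4}$-minor free graphs and of their subdividable edge sets. It then treats in turn the wheels, a second infinite family, and eleven small graphs.

In this paper we prove Theorem~\ref{thm-main} without the classification. We first replace vertices with two neighbours by edges, until two vertices or a 3-connected graph remain. In the 3-connected case there is a dichotomy. If every vertex that is short of colours has three neighbours, a greedy argument applies. Otherwise, deleting one such vertex leaves an outerplanar graph, and after colouring that vertex we resume the replacements.

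Several ingredients come from earlier work. The replacement, the subgraphs of $K_{2,2}$ that it produces, and the weighted degree are from \cite{LWZZ}. Lemma~\ref{lem-key} is a much shorter form of the inductive step of the key lemma there, and Lemmas~\ref{lem-two} and~\ref{lem-greedy} extend counting and greedy arguments from the same paper. As in \cite{Zhou}, we keep the subgraphs of $K_{2,2}$ separate from the matchings. Charging two colours to one end of a replaced subgraph is also done in \cite{DZ}. Lemmas~\ref{lem-piece} and~\ref{lem-3conn} adapt elementary facts on rooted $K_{2,2}$-minors from \cite{EMOT}. All of these lemmas are proved here in full.

\section{Vertices with two neighbours}

In this section we enlarge the class of simple covers just enough to replace a vertex with two neighbours by an edge. We say that an edge $e$ \emph{uses} a colour if that colour lies in a pair of $M_e$.

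\begin{definition}
A \emph{network} is a loopless multigraph with a cover, in which every edge is declared \emph{ordinary} or \emph{special}, subject to two conditions.
\begin{enumerate}
\item For each ordinary edge $e$ the set $M_e$ is a matching, and no two ordinary edges are parallel.
\item Each special edge uses at most two colours of each of its ends.
\end{enumerate}
A colour is \emph{safe} if no special edge uses it.
\end{definition}

A simple graph with a simple cover is a network with only ordinary edges. The connectivity of a network is that of its underlying simple graph. We write $d(x)$ for the number of neighbours of $x$, and $s(x)$ for the number of special edges at $x$.

For an edge $e=xy$, put $\lambda_e(x)=2$ if some colour of $y$ conflicts through $e$ with two colours of $x$, and $\lambda_e(x)=1$ otherwise. The \emph{weighted degree} $\lambda(x)$ is the sum of $\lambda_e(x)$ over the edges at $x$. So any choice of colours on the neighbours of $x$ excludes at most $\lambda(x)$ colours of $x$. To \emph{colour} a vertex with $c$ means to delete it and to remove from the other lists all colours that conflict with $c$. Removing colours never increases a weight $\lambda_e(x)$.

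\begin{definition}
A vertex $w$ is \emph{suppressible} if it has exactly two neighbours $x$ and $y$, it is joined to each by at most one special edge, and $|L(w)|\ge\min\{5,\lambda(w)\}$. To \emph{suppress} $w$, delete it and add a new edge $e^*=xy$, where $M_{e^*}$ consists of the pairs $ab$ such that every colour of $w$ conflicts with $a$ or with $b$.
\end{definition}

Every colouring after the suppression extends to $w$. By the next lemma we may, and always do, declare $e^*$ special.

\begin{lem}\label{lem-key}
When a suppressible vertex $w$ with neighbours $x,y$ is suppressed, the following hold.
\begin{enumerate}
\item No weighted degree increases.
\item If $e$ is a special edge joining $x$ and $w$, then each colour of $x$ used by $e^*$ was used by $e$.
\item The edge $e^*$ uses at most two colours of each end.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\lambda(w)=\ell_x+\ell_y$, where $\ell_x,\ell_y\in\{1,2,3\}$ are the contributions of the edges to $x$ and to $y$. A colour $b$ of $y$ conflicts with at most $\ell_y<|L(w)|$ colours of $w$, so we can choose $c(b)\in L(w)$ not in conflict with $b$. If $ab\in M_{e^*}$, then $a$ conflicts with $c(b)$. Hence $\lambda_{e^*}(x)$ is at most the total weight at $x$ of the deleted edges. By symmetry, (1) follows.

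For (2), let $a\in L(x)$ be unused by $e$. It conflicts with at most $\min\{1,\ell_x-1\}$ colours of $w$. Together with any $b\in L(y)$, it therefore excludes at most $\min\{4,\lambda(w)-1\}<|L(w)|$ colours.

For (3), by symmetry we consider only the end $x$, and by (2) we may assume that $x$ and $w$ are joined by an ordinary edge alone. It is then enough to choose the colours $c(b)$ so that they take at most two values. This is automatic if $|L(w)|=2$. Otherwise $w$ has a safe colour $c$. It conflicts with at most one colour of $y$, and we take $c(b)=c$ for all the others.
\end{proof}

\begin{lem}\label{lem-order}
Let $N$ be a 2-connected network with $|L(v)|\ge\min\{4,\lambda(v)\}$ for all $v$, in which some list has at least three colours. Then vertices can be suppressed, until none is suppressible, so that some remaining list has at least three colours.
\end{lem}

\begin{proof}
Always take a suppressible vertex with a shortest list. While at least three vertices remain, the network is 2-connected. A vertex with at most two colours then has weighted degree 2 and is suppressible. So a list with three or more colours is deleted only when all lists are that long.
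\end{proof}

\section{Narrow networks}

In this section we state the minor condition for networks and apply it to pairs of vertices.

\begin{definition}
Let $P$ and $Q$ be disjoint connected sets of vertices. A \emph{connector} of $P$ and $Q$ is a special edge joining them, or a vertex outside $P\cup Q$ with a neighbour in each. A network is \emph{narrow} if no such sets have four connectors.
\end{definition}

A $K_{2,4}$-minor free graph with a simple cover is a narrow network.

\begin{lem}\label{lem-narrow}
Narrowness is preserved by deleting edges or vertices, and by replacing a vertex $w$ that has exactly two neighbours $x,y$ with a special edge $xy$.
\end{lem}

\begin{proof}
This is clear for deletions. Suppose $P$ and $Q$ have four connectors after the replacement. If the new edge joins $P$ to $Q$, then $w$ can take its place as a connector. Otherwise at most one of $P,Q$ meets $\{x,y\}$, and we add $w$ to that set, if there is one. In both cases the original network is not narrow.
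\end{proof}

Let $N$ be a 2-connected network and let $C$ be a component of $N-\{x,y\}$. The \emph{piece} of $C$ consists of $C$, $x$, $y$ and the edges with an end in $C$. Its \emph{width} is the largest number of connectors, inside the piece, of two sets $P\ni x$ and $Q\ni y$. If the piece has $r$ internally disjoint $x$-$y$ paths, its width is at least $r$, as the neighbours of $x$ on these paths can serve as connectors. In particular the width is positive. Taking unions of the sets $P$ and of the sets $Q$ shows that, if $N$ is narrow, then
\begin{equation}\label{eq-width}
(\text{total width of the pieces at }x,y)+(\text{number of special edges }xy)\le 3.
\end{equation}

\begin{lem}\label{lem-piece}
If the piece of $C$ has width 1, then it has a spanning path $x=z_0,z_1,\dots,z_k=y$ such that
\begin{enumerate}
\item special edges of the piece join consecutive vertices, and no two of them are parallel;
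\item no two edges cross, that is, there are no edges $z_iz_j$ and $z_{i'}z_{j'}$ with $i<i'<j<j'$.
\end{enumerate}
Moreover, some vertex of $C$ has exactly two neighbours.
\end{lem}

\begin{proof}
We use induction on $|C|$. By Menger's theorem, some $w\in C$ separates $x$ from $y$ in the piece. Since $N$ is 2-connected, each component of $C-w$ has exactly two neighbours, namely $w$ and one of $x,y$. Call it \emph{left} or \emph{right} accordingly.

The piece contains a $w$-$y$ path that avoids $x$ and the left components. By adding this path to the set that contains $w$, we see that the widths of the left pieces at $x,w$ and the number of special edges $xw$ sum to at most 1. If there is a left component, induction gives a suitable path from $x$ to $w$, and the only other possible edge on this side is an ordinary edge $xw$. If there is none, then $x$ is adjacent to $w$, and we take the path $xw$. Do the same on the right and concatenate. The last assertion is trivial if $C=\{w\}$, and otherwise follows by induction.
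\end{proof}

\begin{lem}\label{lem-3conn}
Let $N$ be a narrow 2-connected network with $|L(v)|\ge\min\{5,\lambda(v)\}$ for all $v$. If no vertex is suppressible, then $N$ is 3-connected and has no parallel special edges.
\end{lem}

\begin{proof}
By Lemma~\ref{lem-piece}, every piece has width at least 2. So by \eqref{eq-width}, for any two vertices $x,y$ there is exactly one component of $N-\{x,y\}$ and at most one special edge $xy$. Also $N$ has more than three vertices, since otherwise each would be suppressible.
\end{proof}

\section{Networks with two vertices}

In this section we deal with the case in which the suppressions leave two vertices, and so reduce Theorem~\ref{thm-main} to 3-connected networks.

\begin{lem}\label{lem-two}
Let a network have two vertices and $k\ge1$ special edges. If $|L(v)|\ge\min\{k+2,\lambda(v)\}$ for both vertices, and one list has at least three colours, then the network has a colouring.
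\end{lem}

\begin{proof}
Name the vertices so that $|L(x)|\ge|L(y)|$. If $|L(y)|\ge\lambda(y)$, pick a special edge and give $x$ a colour that it does not use. This excludes fewer than $\lambda(y)$ colours of $y$. Otherwise $|L(y)|\ge k+2$. Since $4k<(k+1)(k+2)$, the number of conflicting pairs is at most $4k+|L(y)|<(k+2)|L(y)|\le|L(x)||L(y)|$.
\end{proof}

Now let $G$ be as in Theorem~\ref{thm-main}, and take a simple cover with $|L(v)|=\min\{5,d_G(v)\}$ for all $v$. As $G$ is not a cycle, some list has at least three colours. Suppress vertices as in Lemma~\ref{lem-order}. It suffices to colour the resulting network $N$. By Lemmas~\ref{lem-key} and~\ref{lem-narrow}, it is narrow and satisfies $|L(v)|\ge\min\{5,\lambda(v)\}$ for all $v$.

If $N$ has two vertices, then it has one, two or three special edges, and Lemma~\ref{lem-two} applies. Otherwise $N$ is 2-connected and Lemma~\ref{lem-3conn} applies. If $N$ has no special edge, then nothing was suppressed, so $N=G$ is not complete. Thus Theorem~\ref{thm-main} follows from the theorem of the next section.

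\section{3-connected networks}

\begin{theorem}\label{thm-3conn}
Let $N$ be a narrow 3-connected network without parallel special edges, such that $\min\{5,\lambda(v)\}\le|L(v)|\le5$ for all $v$. If $N$ has a special edge or is not complete, then $N$ has a colouring.
\end{theorem}

We begin with a greedy lemma for networks without parallel special edges. A vertex can pay for its special edges in two ways: it can wait until its neighbours are coloured, or it can take a safe colour. Accordingly, define the \emph{surplus} of $v$ to be
\[
|L(v)|-\min\{\lambda(v),\ d(v)+s(v)\}.
\]
Suppose a vertex $v$ is coloured with $c$, and let $y$ be a neighbour of $v$. We have the following rules.
\begin{itemize}
\item[(R1)] The difference $|L(y)|-\lambda(y)$ does not decrease.
\item[(R2)] If no special edge joins $v$ and $y$, the surplus of $y$ does not decrease.
\item[(R3)] If a special edge joins $v$ and $y$ and does not use $c$, the surplus of $y$ increases.
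\end{itemize}
The first two are immediate. In (R3), either there is no ordinary edge $vy$, and $y$ loses no colour while both terms of the minimum drop, or $y$ loses at most one colour while both terms drop by at least 2.

\begin{lem}\label{lem-greedy}
A connected network without parallel special edges has a colouring if all surpluses are non-negative and at least one is positive.
\end{lem}

\begin{proof}
We use induction on the number of vertices. Let $v$ have positive surplus. Deleting $v$ raises the surplus of each neighbour, so every component left by this deletion has a colouring. If $|L(v)|>\lambda(v)$, colour all these components and then $v$.

Otherwise $|L(v)|>d(v)+s(v)$. Colour just the components that have no special edge to $v$. This excludes at most $d(v)-s(v)$ colours of $v$, and at most $2s(v)$ colours of $v$ are unsafe. So $v$ can be given a safe colour. By (R2) and (R3), induction applies to each remaining component.
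\end{proof}

From now on $N$ is as in Theorem~\ref{thm-3conn}, so every list has at least three colours. Call $v$ \emph{heavy} if $\lambda(v)\ge6$, and \emph{light} otherwise. A heavy vertex has five colours, and a light vertex has at least $\lambda(v)$. Since $\lambda(v)\le d(v)+2s(v)$, a heavy vertex with three neighbours has $s(v)\in\{2,3\}$. The two subsections below complete the proof.

\subsection{Every heavy vertex has three neighbours}

Here all surpluses are non-negative, except that a heavy vertex with $s(v)=3$ has surplus $-1$.

There is at most one such vertex. Suppose $v$ and $v'$ are two, and take three internally disjoint $v$-$v'$ paths. As $N-\{v,v'\}$ is connected, the interiors of two of them are joined by a path that avoids the third. Let $P$ be the vertex set of the third path, and let $Q$ consist of the two interiors and the joining path. Then four special edges join $P$ to $Q$, a contradiction.

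In each of the following cases we colour one or two vertices so that all remaining surpluses are non-negative and one is positive. The rest of $N$ is connected, so Lemma~\ref{lem-greedy} finishes the colouring.

\medskip\noindent
\textbf{Case 1:} There is no special edge.

All vertices are light, and we argue as in Lov\'asz's proof of Brooks' theorem \cite{Lovasz}. As $N$ is not complete, it has non-adjacent vertices $x,y$ with a common neighbour $z$. Since $|L(x)|+|L(y)|\ge6>|L(z)|$, either some colour of $x$ or $y$ has no conflict in $L(z)$, or some colour of $z$ has conflicts in both $L(x)$ and $L(y)$. So we can colour $x$ and $y$ in such a way that $z$ loses at most one colour.

\medskip\noindent
\textbf{Case 2:} There is a special edge $e$, and all vertices are light.

Give one end of $e$ a colour that $e$ does not use, and apply (R1) and (R3).

\medskip\noindent
\textbf{Case 3:} There is a heavy vertex.

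If no heavy vertex has three special edges, give any heavy vertex a safe colour. Otherwise let $v$ be the one that does. If $v$ has a light neighbour $y$, give $v$ a colour that is unused by the special edges to its other two neighbours. Then (R1) applies to $y$, and (R3) to the other two. If $v$ has no light neighbour, take any neighbour $y$. It is heavy with $s(y)=2$, so we can give it a safe colour. By (R3), the surplus of $v$ becomes non-negative, and the other end of the second special edge at $y$ gets positive surplus.

\subsection{Some heavy vertex has at least four neighbours}

Among the heavy vertices with at least four neighbours, choose $u$ with $s(u)$ minimum. Let $T$ be its set of neighbours, and let $H=N-u$, which is 2-connected. A \emph{chord} of a cycle is an edge joining two non-consecutive vertices of it.

\begin{lem}\label{lem-apex}
We have $s(u)\le2$, and $H$ has a Hamilton cycle $Z$ whose chords are ordinary and pairwise non-crossing.
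\end{lem}

\begin{proof}
If $u$ had special edges to three neighbours, then these edges and a fourth neighbour $t$ would be four connectors of $\{u\}$ and $V(H)-t$. So $s(u)\le2$.

We claim that some two vertices of $T$ separate $H$. Suppose not. Define a graph $\Theta$ on $T$ by joining two vertices if $H$ has a path between them with no inner vertex in $T$. Then $\Theta$ is 3-connected. A connected set $S$ of $\Theta$ lies in one component $Q$ of $H-(T\setminus S)$. Each $\Theta$-neighbour of $S$ outside $S$ is a connector of $\{u\}$ and $Q$, and so is each special edge from $u$ to $S$. Taking $|S|=1$ shows that $\Theta$ is cubic and $s(u)=0$, whence $|T|=\lambda(u)\ge6$. Taking $|S|=2$ shows that every edge of $\Theta$ lies in a triangle. But $K_4$ is the only connected cubic graph with this property: the triangles at one vertex give a copy of $K_4$ minus an edge, and an edge leaving its vertex set would lie in no triangle. This proves the claim.

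Let $p,q\in T$ separate $H$. As $u$ provides a further connector, the left side of \eqref{eq-width} for $H$ and $p,q$ is at most 2. So $H$ has exactly two pieces at $p,q$, both of width 1, and no special edge $pq$. The two paths given by Lemma~\ref{lem-piece} form $Z$.
\end{proof}

We shall use a standard property of a Hamilton cycle with non-crossing chords. Each of the two paths of the cycle between the ends of a chord has an inner vertex with only two neighbours, as one sees from a shortest chord with both ends on that path. In $H$, such a vertex belongs to $T$, because $N$ is 3-connected.

\medskip\noindent
\textbf{Step 1: colour $u$.}
Let $\lambda_H$ denote weighted degree in $H$, before any colour is removed. A \emph{pivot} is a vertex $v$ with exactly two neighbours in $H$ and $\lambda_H(v)\ge5$. It lies in $T$, and has five colours and two special edges in $H$. So it has a colour $c_v$ used by neither of these edges. We give $u$ a safe colour, chosen as follows.
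\begin{itemize}
\item[(A)] If $s(u)\le1$ and there is a pivot, fix one pivot $v$. At least three colours of $u$ are safe, and we take one that does not conflict with $c_v$.
\item[(B)] Otherwise we take a safe colour that leaves some vertex with at least three colours. If $u$ has a special edge $ut$, any safe colour will do, since either $t$ loses no colour, or $\lambda(t)\ge4$ and $t$ loses one. If $s(u)=0$, fix three colours of a neighbour and avoid the at most three colours of $u$ that conflict with them.
\end{itemize}
Each vertex of $T$ loses at most one colour. Hence the remaining lists satisfy
\begin{equation}\label{eq-lists}
|L(x)|\ge\min\{4,\lambda_H(x)\}\ \text{ for }x\in T,\qquad
|L(x)|\ge\min\{5,\lambda_H(x)\}\ \text{ for }x\notin T.
\end{equation}

\medskip\noindent
\textbf{Step 2: suppress.}
Suppress vertices of $H$ for as long as possible, never suppressing $v$ in case (A), and following Lemma~\ref{lem-order} in case (B). It suffices to colour the resulting network $H'$, in which some list has at least three colours. Each suppression shortens the Hamilton cycle by one vertex. While at least three vertices remain, the chords stay ordinary and non-crossing, and no two special edges are parallel. So if $H'$ has two vertices, it has one or two special edges, and Lemma~\ref{lem-two} applies.

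Assume then that $H'$ has at least three vertices. Every vertex $t$ with exactly two neighbours in $H'$ satisfies
\begin{equation}\label{eq-stuck}
t\in T,\qquad \lambda_H(t)\ge5,\qquad |L(t)|\ge4,\qquad t\text{ has two special edges in }H'.
\end{equation}
This is clear for the fixed pivot. Any other such $t$ is not suppressible, so $|L(t)|<\min\{5,\lambda_{H'}(t)\}$. By \eqref{eq-lists}, this forces $t\in T$ and $\lambda_H(t)\ge\lambda_{H'}(t)\ge5$, which gives \eqref{eq-stuck}.

By Lemma~\ref{lem-narrow}, $H'$ together with $u$ and its edges to $V(H')$ is narrow. If the Hamilton cycle of $H'$ had a chord, we could take vertices $t,t'$ satisfying \eqref{eq-stuck}, one on each side of it. Four special edges would then join the connected sets $\{u,t,t'\}$ and $V(H')\setminus\{t,t'\}$. Hence the underlying graph of $H'$ is a cycle $t_1t_2\dots t_mt_1$ with $m\ge3$, and every $t_i$ satisfies \eqref{eq-stuck}.

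\medskip\noindent
\textbf{Step 3: we are in case (A).}
Suppose first that $s(u)=2$. Some $t_i$ has no special edge to $u$. It is heavy in $N$, as $\lambda(t_i)>\lambda_H(t_i)\ge5$. So it has at least two special edges in $N$, either because it has three neighbours or by the choice of $u$. Then four special edges join $\{u,t_i\}$ to the rest of $N$, which is connected. Thus $s(u)\le1$.

Suppose next that there is no pivot. Then every $t_i$ is an end of a chord of $Z$. The vertices $t_i$ cut $Z$ into $m$ arcs. Every chord of $Z$ has both ends on one arc, since $H'$ has no chord, and a suppression merges two consecutive arcs and deletes only edges within the merged arc. As $m\ge3$, two different arcs contain chords, say $e_1$ and $e_2$. For $j=1,2$, choose $w_j\in T$ strictly between the ends of $e_j$ on its arc.

Delete from $Z$ the edges and inner vertices of a third arc, and use $e_1$ and $e_2$ as shortcuts. This gives a path $R$ through $e_1$ and $e_2$ that avoids $w_1$ and $w_2$ and has both ends in $T$. Each $e_j$ has an end in the interior of $R$. Let $Q$ consist of the interior of $R$ and, for $j=1,2$, the vertices of the arc strictly between that end of $e_j$ and $w_j$. Then $Q$ is connected, and $w_1$, $w_2$ and the two ends of $R$ are four connectors of $\{u\}$ and $Q$ in $N$. This contradiction shows that a pivot exists.

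\medskip\noindent
\textbf{Step 4: colour the cycle.}
The fixed pivot $v$ is one of the $t_i$. Its colour $c_v$ survived Step 1, and is safe in $H'$ by Lemma~\ref{lem-key}(2). Colour $v$ with $c_v$. A path remains. Its inner vertices have at least four colours and $d+s=4$, and its ends have at least three colours and $d+s=2$. By Lemma~\ref{lem-greedy} it has a colouring. This proves Theorem~\ref{thm-3conn}, and with it Theorem~\ref{thm-main}. \qed

\begin{thebibliography}{99}

\bibitem{BKP}
A.~Bernshteyn, A.~Kostochka and S.~Pron.
On DP-coloring of graphs and multigraphs.
\emph{Sib. Math. J.}, 58:28--36, 2017.

\bibitem{Borodin}
O.~V.~Borodin.
Criterion of chromaticity of a degree prescription (in Russian).
In \emph{Abstracts of the IV All-Union Conference on Theoretical Cybernetics}, pages 127--128, Novosibirsk, 1977.

\bibitem{DHLM}
T.~Dai, J.~Hu, H.~Li and S.~Maezawa.
On DP-colouring of outerplanar graphs.
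Manuscript, 2023; cited here after \cite{Zhou}.

\bibitem{DZ}
C.~Deng and X.~Zhu.
Truncated degree AT-orientations of outerplanar graphs.
arXiv:2412.20811.

\bibitem{DP}
Z.~Dvo\v{r}\'ak and L.~Postle.
Correspondence coloring and its application to list-coloring planar graphs without cycles of lengths 4 to 8.
\emph{J. Combin. Theory Ser. B}, 129:38--54, 2018.

\bibitem{EMOT}
M.~N.~Ellingham, E.~A.~Marshall, K.~Ozeki and S.~Tsuchiya.
A characterization of $K_{2,4}$-minor-free graphs.
\emph{SIAM J. Discrete Math.}, 30:955--975, 2016.

\bibitem{ERT}
P.~Erd\H{o}s, A.~L.~Rubin and H.~Taylor.
Choosability in graphs.
\emph{Congr. Numer.}, 26:125--157, 1980.

\bibitem{Hutchinson}
J.~P.~Hutchinson.
On list-coloring outerplanar graphs.
\emph{J. Graph Theory}, 59:59--74, 2008.

\bibitem{LWZZ}
O.-H.~S.~Lo, C.~Wang, H.~Zhou and X.~Zhu.
Truncated degree DP-colourability of $K_{2,4}$-minor free graphs.
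arXiv:2312.15962.

\bibitem{Lovasz}
L.~Lov\'asz.
Three short proofs in graph theory.
\emph{J. Combin. Theory Ser. B}, 19:269--271, 1975.

\bibitem{Vizing}
V.~G.~Vizing.
Vertex colorings with given colors (in Russian).
\emph{Metody Diskret. Analiz.}, 29:3--10, 1976.

\bibitem{Zhou}
H.~Zhou.
Degree-truncated DP-colouring of $\{K_4,K_{2,t}\}$-minor-free graphs.
arXiv:2610.36586.

\bibitem{ZZZ}
H.~Zhou, J.~Zhu and X.~Zhu.
Degree-truncated choosability of graphs.
arXiv:2507.10453.

\end{thebibliography}
\end{document}
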